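# When tunneling can induce an ordered phase in the Blume–Capel model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Blume–Capel model on the $d$-dimensional hypercubic lattice, with tunneling $\Gamma$ between the two excited states and tunneling $g$ between them and the local ground state. For $g=0$, mean field and Monte Carlo calculations have found a ferromagnetic phase at crystal fields where the classical model is disordered. We prove that no such phase exists if $\Gamma\le g$, in any dimension, at any temperature, and for any strength of the tunneling. We also prove that the phase does exist at nonzero $g$. For weak tunneling it appears in the ground state when $\Gamma/g>2$, and the constant 2 is sharp. For $d\ge2$ and small $g$ it appears at every $\Gamma>0$ below the critical field of the transverse field Ising model. It ends at a first order transition, which we locate up to $O(g^2)$. This transition survives at every $\Gamma$, including the quantum critical point, although $g$ destroys the conservation law that protects it at $g=0$.

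---

In many molecular crystals and incipient ferroelectrics, each unit has an inert lowest state and several excited states that carry a moment. An interaction between the moments can order the crystal even though an isolated unit prefers the inert state. Tunneling between the local states affects this competition in two ways. It averages out the moments, but it also lowers the energies of the competing phases by unequal amounts.

The simplest description is the Blume–Capel model [1], in which $S^z=0$ is the inert state and $S^z=\pm1$ are the excited states. Much is known rigorously about its classical version [2].

Todoroki and Miyashita [3], motivated by SrTiO$_3$, added tunneling between the excited states. By a mean field approximation (MFA) and quantum Monte Carlo simulation, they found order in a region where the classical model has none. Their MFA showed no such order for tunneling between the inert and excited states. They concluded that the first kind of tunneling must be the larger one, but did not treat the two together.

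With the first kind alone, every $(S_i^z)^2$ is conserved. Oitmaa and von Brasch [4] used this to relate the ground state to the transverse field Ising model, and Yang et al. [5] solved the chain. The second kind removes the conservation law. Quantum Pirogov–Sinai theory [6] then applies if both amplitudes are small, but it reaches neither strong tunneling nor a gapless phase. Susceptibility bounds at strong transverse field are known for spin 1/2 [7].

In this paper we treat both kinds of tunneling together and without approximation. We prove the necessary condition proposed in [3], and we prove that the induced phase exists in the presence of the competing tunneling. We begin with estimates of the ground state energy, then consider the case in which tunneling to the inert state dominates, and finally establish the transition in a space-time representation.

The Hamiltonian on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ even, is

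$$
\mathcal H=-J\sum_{\langle i,j\rangle}S_iS_j+\sum_i\left(\Delta n_i-\Gamma X_i-gY_i-hS_i\right),\qquad J>0,\quad \Gamma,g\ge0, \tag{1}
$$

where $S=S^z$, $n=S^2$, and

$$
S=\begin{pmatrix}1&0&0\\0&0&0\\0&0&-1\end{pmatrix},\qquad
X=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix},\qquad
Y=\sqrt2\,S^x=\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix}.
$$

Up to signs of the basis vectors, $g=0$ and $\Gamma=0$ are the two models of [3].

Let $Z=\mathrm{Tr}\,e^{-\beta\mathcal H}$ with $\beta=1/T$. Let $f_T$ be the limiting free energy per site and $f_0$ the ground state energy per site, so that $f_0-T\ln3\le f_T\le f_0$. Both are concave in $\Delta$ and $h$. The spontaneous magnetization is $m=-\partial f_T/\partial h|_{h=0+}$. The ground state density is $\rho=\partial f_0/\partial\Delta$ at $h=0$, with either one-sided derivative allowed. The classical ground state is ordered for $\Delta<dJ$, and we call order at $\Delta>dJ$ *induced*.

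We denote by $-\Delta_0(\Gamma)$ the ground state energy per site of the transverse field Ising model $-J\sum\sigma_i^z\sigma_j^z-\Gamma\sum\sigma_i^x$, and by $\Gamma_c$ its critical field. The letter $C$ stands for constants depending only on $d$.

**Theorem 1.** *Let $d\ge1$, and suppose that*

$$
\delta:=\Delta-dJ-\max(\Gamma-g,0)>0 .
$$

*Then for all $L$, $\beta$ and $h$,*

$$
Z(h)\le Z(0)\exp\!\left(\frac{\beta|\Lambda|h^2}{4\delta}\right). \tag{2}
$$

*Hence $m=0$ at every $T\ge0$, and the zero-field susceptibility per site is at most $1/(2\delta)$. In particular, there is no induced order if $\Gamma\le g$.*

**Theorem 2.** *Fix $d\ge1$ and $\Gamma_1>0$. There is $g_0>0$ such that, for $\Gamma\le\Gamma_1$ and $g\le g_0$, there is a number $\Delta_c$ with the following properties.*

*(a) At $T=0$ we have $\rho\ge0.9$ for $\Delta<\Delta_c$, while $\rho\le0.1$ and $m=0$ for $\Delta>\Delta_c$.*

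*(b) The transition point satisfies*

$$
|\Delta_c-\Delta_0(\Gamma)|\le\frac{5g^2}{\Delta_0(\Gamma)-\Gamma}. \tag{3}
$$

*As $\varepsilon=\max(\Gamma,g)\to0$,*

$$
\Delta_c=dJ+\frac{\Gamma^2-4g^2}{4dJ}+O(\varepsilon^3/J^2). \tag{4}
$$

*(c) If $d\ge2$ and $\Gamma_1<\Gamma_c$, then for every $\Delta<\Delta_c$ the ground state has $m\ge m_0$, where $m_0>0$ depends only on $d$ and $\Gamma_1/J$. If $d\ge3$, this also holds at sufficiently low $T>0$, depending on $\Delta$. If $\Gamma_1$ is small enough, it also holds for $d=2$ at low $T>0$ and for $d=1$ at $T=0$.*

*(d) If $\Gamma>\Gamma_c$, then $m=0$ at $T=0$ for every $\Delta$. This part needs no restriction on $g$.*

We show below that $\Delta_0(\Gamma)>dJ$ for $\Gamma>0$. Thus for $d\ge2$, $0<\Gamma<\Gamma_c$ and small $g$, the ground state has induced order throughout the nonempty interval $dJ<\Delta<\Delta_c$. By Theorem 1, the classical model is disordered there at every temperature. By (4), weak tunneling at a fixed ratio $\Gamma/g$ induces ground state order in every dimension if the ratio exceeds 2, and does not if it is less than 2.

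First, we estimate the ground state energy at $h=0$. We use standard facts about the path integral of the transverse field Ising model [8]. This is a model of signs on a union of time intervals with free ends, with weight $\Gamma$ for each flip and the factor $\exp(J\sum\int\sigma_i\sigma_j\,dt+h\sum\int\sigma_i\,dt)$.

- For $h\ge0$, its correlations are nonnegative, increase with the domain, and decrease with $\Gamma$ (Griffiths inequalities).
- For $\Gamma>\Gamma_c$, its ground state magnetization vanishes.
- For $\Gamma<\Gamma_c$, there is $M>0$ such that, for all $x,y$, the limit of $\langle\sigma_x\sigma_y\rangle$ along growing space-time boxes is at least $M^2$.

For $g=0$, the occupied set $A=\{i:n_i=1\}$ is conserved. On this sector, $\mathcal H$ is $\Delta|A|$ plus the transverse field Ising Hamiltonian on $A$. Let $E_A$ be the ground state energy of the latter, and put $\Delta_0^L=-E_\Lambda/|\Lambda|$.

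The set $A$ contains $d|A|-|\partial A|/2$ bonds, where $\partial A$ is the set of bonds joining $A$ to its complement. The correlation on each of them is at most its value on the whole torus. Integrating $\partial E_A/\partial J$ from $J=0$ therefore gives

$$
E_A\ge-\Gamma|A|-\Big(d|A|-\tfrac12|\partial A|\Big)\frac{\Delta_0^L-\Gamma}{d}.
$$

Equivalently,

$$
\mathcal H\big|_{g=0}\ge(\Delta-\Delta_0^L)\sum_in_i+\kappa\sum_{\langle i,j\rangle}(n_i-n_j)^2,
\qquad \kappa=\frac{\Delta_0^L-\Gamma}{2d}. \tag{5}
$$

A product of two-site ground states, used as a trial state, gives $\Delta_0^L\ge\sqrt{\Gamma^2+J^2/4}$. Hence $\kappa$ has a positive lower bound, uniform in $L$ and in $\Gamma\le\Gamma_1$.

A product of one-site states gives $\Delta_0\ge dJ+\Gamma^2/(4dJ)$ for $\Gamma\le2dJ$. The right side is the MFA boundary of [3]. Together with $\Delta_0>\Gamma$, this shows that $\Delta_0>dJ$ for all $\Gamma>0$.

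Now let $g\ge0$. For a neighbor $j$ of $i$, the operator $Y_i$ exchanges the range and the kernel of the projection $b=(n_i-n_j)^2$. Since $\|Y\|=\sqrt2$, in every state

$$
g\langle Y_i\rangle\le2\sqrt2\,g\langle b\rangle^{1/2}\le d\kappa\langle b\rangle+\frac{2g^2}{d\kappa}.
$$

Average over the $d$ forward neighbors $j$, sum over $i$, and use (5). The empty and full sectors supply trial states with $\langle Y_i\rangle=0$. We obtain

$$
-\frac{4g^2}{\Delta_0-\Gamma}\le f_0-\min(0,\Delta-\Delta_0)\le0 . \tag{6}
$$

For weak tunneling we need a finer estimate. Put $W=dJ$ and $x=\Delta-W$. The diagonal part of $\mathcal H$ is $U+x\sum n_i$, where

$$
U=\frac J2\sum_{\langle i,j\rangle}(S_i-S_j)^2 .
$$

Changing one spin of a uniform configuration from $c$ to $s$ raises $U$ by $W_{cs}=W(c-s)^2$. Let $t_{cs}\in\{g,\Gamma\}$ be the corresponding amplitude. The sums $\sum_{s\ne c}t_{cs}^2/W_{cs}$ for $|c|=0$ and $|c|=1$ are

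$$
v_0=\frac{2g^2}{W},\qquad v_1=\frac{g^2}{W}+\frac{\Gamma^2}{4W}.
$$

We claim that, uniformly for $|x|\le2\varepsilon^2/W$,

$$
f_0=\min(-v_0,\;x-v_1)+O(\varepsilon^3/J^2). \tag{7}
$$

The upper bound follows from the product states with one-site vector $|c\rangle+\sum_{s\ne c}(t_{cs}/W_{cs})|s\rangle$, for $c=0,1$.

For the lower bound, call a site *quiet* in a configuration if all spins within distance two of it equal its own. Call it a *defect* if changing its spin can make it quiet. Consider two configurations that differ only at $i$, with wave function values $\psi,\psi'$ and tunneling amplitude $t$. Let $0<\theta<1$. If $i$ is quiet in the first configuration, use

$$
2t|\psi\psi'|\le\frac{t^2}{\theta W_{cs}}|\psi|^2+\theta W_{cs}|\psi'|^2 .
$$

If $i$ is quiet in neither, use $2t|\psi\psi'|\le\varepsilon(|\psi|^2+|\psi'|^2)$.

Two neighbors $i,j$ cannot both be defects, because the site $2j-i$ would have to both agree and disagree with $j$. So the costs $W_{cs}$ of all defects add up to at most $U$. Also, at most $CU/J$ sites are not quiet. Therefore

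$$
\mathcal H\ge\Big(1-\theta-\frac{2C\varepsilon}{J}\Big)U+\sum_i\Big(xn_i-\frac{v_{n_i}}{\theta}\Big).
$$

The choice $\theta=1-2C\varepsilon/J$ proves (7).

These estimates show that part (b) follows from part (a). Suppose that, near some $\Delta_*$, the function $f_0-\min(0,\Delta-\Delta_*)$ takes values in an interval of length $w$. If $\Delta_c>\Delta_*+5w/4$, then by (a) this function changes by at least $0.9\cdot5w/4>w$ between $\Delta_*$ and $\Delta_*+5w/4$, which is impossible. The case $\Delta_c<\Delta_*-5w/4$ is excluded in the same way. Thus $|\Delta_c-\Delta_*|\le5w/4$. Applying this to (6) gives (3), and applying it to (7) gives (4).

We now turn to the case in which tunneling to the inert state dominates, and prove Theorem 1. The idea is to write the quantum partition function as a positive mixture of classical ones, each dominated by an integer-valued Gaussian model. The bound for that model is the familiar consequence of Poisson summation (compare [9]).

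**Lemma.** *Let $V$ be a finite set, and let*

$$
Q(s)=\sum_{\{a,b\}}k_{ab}(s_a-\xi_{ab}s_b)^2+\sum_a\mu_as_a^2,
$$

*where $k_{ab}\ge0$, $\xi_{ab}=\pm1$ and $\mu_a\ge\mu>0$. In the measure proportional to $e^{-Q}$ on $\{0,\pm1\}^V$,*

$$
\big\langle e^{y\sum_as_a}\big\rangle\le e^{y^2|V|/(4\mu)}\qquad(y\in\mathbb R).
$$

*The same holds if some $k_{ab}$ or $\mu_a$ are infinite.*

*Proof.* We use the Griffiths–Ginibre inequalities [10] for real spins with even one-site measures and ferromagnetic pair couplings. They state that monomials in the spins have nonnegative expectations and covariances, and that reversing the signs of some couplings cannot increase the absolute value of such an expectation. All of these follow by taking two copies and expanding in the variables $s_a\pm s_a'$.

By symmetry we may take $y\ge0$, so that $e^{y\sum s_a}$ is a series in monomials with nonnegative coefficients. Its expectation can only increase if we set all $\xi_{ab}=1$, and again if we then lower all $\mu_a$ to $\mu$.

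It also can only increase if we enlarge the spin space to $\mathbb Z^V$. Indeed, insert the factor $\exp[-u\sum_a(2s_a/3)^{2p}]$ into the measure on $\mathbb Z^V$. By the covariance inequality, every moment decreases as $u$ goes from 0 to 1. As $p\to\infty$, the factor at $u=1$ tends to the indicator of $\{0,\pm1\}^V$.

For the resulting form $Q$, completing the square gives

$$
\sum_{s\in\mathbb Z^V}e^{-Q(s)+y\sum s_a}=e^{y^2|V|/(4\mu)}\,\Theta\!\left(\frac{y}{2\mu}\mathbf 1\right),\qquad
\Theta(z)=\sum_{s\in\mathbb Z^V}e^{-Q(s-z)} .
$$

The Fourier coefficients of the periodic function $\Theta$ are values of a Gaussian, so they are positive. Hence $\Theta(z)\le\Theta(0)$, which proves the bound. Infinite coefficients follow by taking limits in the original finite sums. ∎

By continuity of $Z$, it suffices to prove (2) for $\Gamma,g>0$. Put

$$
\Gamma_+=\max(\Gamma-g,0),\qquad q=\min(\Gamma/g,1)^{1/3},\qquad\lambda=g/q .
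$$

Define one-site matrices by $G_{ss'}=q^{(s-s')^2}$ and $R_{ss'}=\delta_{s,-s'}$. Then $G-1=qY+q^4X$ and $R-1=X-n$, so

$$
\Gamma X+gY=\lambda(G-1)+\Gamma_+(R-1)+\Gamma_+n . \tag{8}
$$

With $\alpha=\beta/N$, the Trotter formula gives

$$
Z(h)=\lim_{N\to\infty}\mathrm{Tr}\left[e^{-\alpha(U+\delta\sum n_i-h\sum S_i)}
\prod_i\Big(1-\alpha\lambda-\alpha\Gamma_++\alpha\lambda G_i+\alpha\Gamma_+R_i\Big)\right]^N . \tag{9}
$$

Expand the product, choosing $1$, $G$ or $R$ on each link in the time direction. For large $N$, the coefficients are nonnegative and independent of $h$.

Each of the three kernels has the form $e^{-k(s-\xi s')^2}$, with $(k,\xi)$ equal to $(\infty,1)$, $(\ln q^{-1},1)$ and $(\infty,-1)$, respectively. Since $q\le1$, all these $k$ are nonnegative. Every term of the expansion is therefore a partition function of the kind in the Lemma, with

$$
|V|=N|\Lambda|,\qquad\mu=\alpha\delta,\qquad y=\alpha h .
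$$

Here $y^2|V|/(4\mu)=\beta|\Lambda|h^2/(4\delta)$, so (2) holds term by term. Summing and letting $N\to\infty$ proves (2).

It follows that $0\le f_T(0)-f_T(h)\le h^2/(4\delta)$ for every $T\ge0$, and so $m=0$. Expanding (2) to second order in $h$ bounds the susceptibility. This completes the proof of Theorem 1.

The argument also covers the six excited states of the TiO$_6$ cluster mentioned in [3]. Let the spin take the values $0,\pm\mathbf e_1,\pm\mathbf e_2,\pm\mathbf e_3$, with exchange $-J\,\mathbf s_i\cdot\mathbf s_j$ and crystal field $\Delta|\mathbf s|^2$. Let the amplitudes be $g$ to the inert state, $\Gamma$ between opposite states, and $\Gamma'$ between perpendicular states. If $\Gamma,\Gamma'\le g$ and $\delta=\Delta-dJ>0$, then (2) holds for a field along $\mathbf e_1$.

To see this, fix the second and third components at all space-time points in the Trotter sum. The first component $s$ is pinned to zero wherever one of the others is nonzero. A time link between two unpinned points carries the kernel in (9), with $\Gamma_+=0$. A link from an unpinned point to a pinned one carries $\alpha g(\Gamma'/g)^{s^2}$. These factors and the pinning only increase the coefficients $\mu_a$, so the Lemma applies.

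Next, we establish the transition. The Dyson expansion represents $Z$ by a probability measure $\mathbb P$ on periodic trajectories $s_i(t)\in\{0,\pm1\}$, $0\le t\le\beta$. A *flip* $+1\leftrightarrow-1$ has weight $\Gamma$, and a *hop* $0\leftrightarrow\pm1$ has weight $g$. The remaining factor is the exponential of minus the time integral of the diagonal energy.

Given the history $n_i(t)=s_i(t)^2$, the signs form the space-time Ising model on the occupied set, because the weight of a hop does not depend on the sign. The Griffiths inequalities then give $\langle S_0\rangle\le\langle\sigma_0^z\rangle$ for $h\ge0$, where the right side refers to the undiluted Ising model. Integrating over $h$ proves Theorem 2(d).

For part (a) we use a forbidden gap argument, in the spirit of [11], in space-time. Choose $\tau$ so that $\beta/\tau$ is an even integer. A *block* consists of the $2^d$ sites of a unit cube during an interval $[k\tau,(k+1)\tau]$. There are $N_b=|\Lambda|\beta/\tau$ blocks. A block is *mixed* if $n$ is not constant on it.

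The measure $\mathbb P$ is reflection positive in lattice planes through sites, because the interaction joins nearest neighbors. It is reflection positive in planes of constant time, because $\mathcal H$ is real and symmetric. The chessboard estimate [12] therefore applies in the following form. For an event $\mathcal A$ in one block, let $\mathfrak z(\mathcal A)$ be the $N_b$-th root of the probability that its reflected copies occur in all blocks. Then $\mathfrak z$ is subadditive, and the copies occur in $k$ prescribed blocks with probability at most $\mathfrak z(\mathcal A)^k$.

A mixed block either contains a hop or carries a fixed nonconstant pattern of occupations. We treat the two cases separately, for $0\le h\le1/\tau$ and $g\tau\le1$.

Reflecting a hop at a given corner into all blocks forces at least $2^{-d}N_b$ hops. If $N_g$ is the number of hops and $u\ge1$, then

$$
\mathbb E\,u^{N_g}=\frac{Z|_{g\to ug}}{Z}\le e^{\sqrt2\,ug\beta|\Lambda|}.
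$$

Markov's inequality with $u=1/(g\tau)$ gives $\mathfrak z\le e^{\sqrt2}(g\tau)^{2^{-d}}$.

Reflecting a fixed nonconstant pattern produces a time-independent occupied set $A$ with $|\partial A|\ge2^{1-d}|\Lambda|$. Its weight is the trace of the $g=0$ Gibbs operator over that sector. The trial states used in (6) give $Z\ge\exp[-\beta|\Lambda|\min(0,\Delta-\Delta_0^L)]$. By (5), the probability is thus at most $2^{|\Lambda|}\exp[-\beta\kappa|\partial A|+\beta h|\Lambda|]$.

Adding over corners and patterns, we obtain

$$
\mathfrak z(\text{mixed})\le C\left[(g\tau)^{2^{-d}}+e^{-2^{1-d}\kappa\tau}\right]. \tag{10}
$$

Given $\eta>0$, choose $\tau_0\ge1/J$ large and then $g_0$ small. The right side of (10) is then at most $\eta$ for all $\tau\in[\tau_0,2\tau_0]$, $\Gamma\le\Gamma_1$ and $g\le g_0$. This bound is uniform in $\Delta$, and it uses no spectral gap of the occupied phase.

For the ground state, take $\tau=\tau_0$ and $\beta=\tau L$, and let $L\to\infty$. The free energy per site then tends to $f_0$, and the blocks form a torus of side $L$ and dimension $D=d+1$. Two blocks are adjacent if they touch, possibly only at a corner. A *cluster* is a connected component of mixed blocks.

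There are at most $C^k$ connected sets of $k$ blocks through a given block. Hence, for small $\eta$, with probability tending to one no cluster has more than $\sqrt L$ blocks.

Let $\mathcal V$ be the sum of $|\gamma|^D$ over clusters $\gamma$ with $|\gamma|\le\sqrt L$, and put $u=L^{-D/2}$. Distinct clusters are disjoint, and $e^y-1\le2y$ on $[0,1]$. Therefore

$$
\mathbb E\,e^{u\mathcal V}\le\prod_\gamma\left(1+2u|\gamma|^D\eta^{|\gamma|}\right)\le e^{Cu\eta L^D}, \tag{11}
$$

where the product is over connected sets of at most $\sqrt L$ blocks. With probability tending to one, $\mathcal V\le\zeta L^D$, where $\zeta=2C\eta$. We may arrange that $\eta\le\zeta\le0.1$.

The *hull* of a cluster $\gamma$ is obtained by filling its holes, and has at most $|\gamma|^D$ blocks. The exterior boundary of a cluster is connected [13] and consists of unmixed blocks. It follows that distinct outermost hulls do not touch, and that the blocks outside all hulls form a connected set on which $n$ is constant. We call this set the *sea*. With probability tending to one, it contains a fraction at least $1-\zeta$ of all blocks. The space-time average $\bar n$ of $n$ then lies in $[0,\zeta]\cup[1-\zeta,1]$.

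On the other hand,

$$
\mathbb E\,e^{a\beta|\Lambda|\bar n}=Z(\Delta-a)/Z(\Delta).
$$

By the exponential Chebyshev inequality, $\bar n$ concentrates between the two one-sided $\Delta$-derivatives of $f_0$. Hence $\rho\notin(\zeta,1-\zeta)$ wherever $f_0$ is differentiable. Since $\rho$ decreases from 1 to 0 as $\Delta$ increases, there is a unique $\Delta_c$ such that

$$
\rho\ge1-\zeta\quad(\Delta<\Delta_c),\qquad\rho\le\zeta\quad(\Delta>\Delta_c). \tag{12}
$$

We now show that $m=0$ for $\Delta>\Delta_c$. A field $h>0$ changes $f_0$ by at most $h$. By concavity, the $\Delta$-derivatives of $f_0$ in this field are at most $\zeta+2h/(\Delta-\Delta_c)$. For small $h$ this is less than $1/2$, so the sea is empty with probability tending to one.

Let $\ell$ be the total length of the connected occupied component of the space-time origin, with $\ell=0$ if the origin is empty. Given $n$, reversing all signs in this component changes the weight by a factor at most $e^{2h\ell}$. The conditional expectation of $s_0(0)$ is therefore at most $\tanh(h\ell)\le h\ell$.

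If the sea is empty, the component lies in a single hull containing the origin, and $\ell\le2^d\tau|\gamma|^D$ for the corresponding cluster $\gamma$. At most $C^k$ connected sets of size $k$ have the origin in their hull. Consequently

$$
\limsup_{L\to\infty}\langle S_0\rangle\le2^d\tau h\sum_{k\ge1}k^D(C\eta)^k\le C\tau h .
$$

By concavity in $h$, the left side is at least $m$. Letting $h\to0$ gives $m=0$. This proves (a), and hence (b).

It remains to prove order for $\Delta<\Delta_c$. Set $h=0$. We take either $\beta=\tau L$ as above, or a fixed small temperature $T\le\zeta(\Delta_c-\Delta)/\ln3$. In the second case we choose $\tau\in[\tau_0,2\tau_0]$ with $\beta/\tau$ even. In both cases concavity and (12) give

$$
\liminf_{L\to\infty}\langle n_0\rangle\ge\frac{f_T(\Delta_c)-f_T(\Delta)}{\Delta_c-\Delta}\ge1-2\zeta . \tag{13}
$$

A given block thus fails to be fully occupied with probability at most $3\zeta+o(1)$.

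Let $\hat S_k=|\Lambda|^{-1/2}\sum_je^{ik\cdot j}S_j$, and let $b_k$ be its Duhamel two-point function. All matrices in (1) are real, so the infrared bound and the Falk–Bruch inequality of Dyson, Lieb and Simon [14] give

$$
b_k\le\frac{T}{2J\omega(k)}\quad(k\ne0),\qquad
\langle\hat S_k^*\hat S_k\rangle\le b_k+\tfrac12\sqrt{\beta b_kc_0}\quad(\text{all }k). \tag{14}
$$

Here $\omega(k)=\sum_{a=1}^d(1-\cos k_a)$. The constant $c_0=\sqrt2J+4\Gamma_1$ bounds the double commutator

$$
\langle[\hat S_k^*,[\mathcal H,\hat S_k]]\rangle=\langle gY_0+4\Gamma X_0\rangle,
$$

provided that $g_0\le J$. The use of (14) in the ground state follows Neves and Perez [15].

For $k=0$ we have $b_0=|\Lambda|\,\mathbb E\bar s^2$, where $\bar s$ is the space-time average of the spin. The exponential Chebyshev inequality, now in the variable $h$, gives $\limsup\mathbb E\bar s^2\le m^2$. So whenever $\beta/|\Lambda|\to0$,

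$$
\limsup_{L\to\infty}\Big\langle\Big(|\Lambda|^{-1}\sum_iS_i\Big)^2\Big\rangle\le m^2 . \tag{15}
$$

Let $S_B$ be the average of $S_j$ over a cube $B$, and let $\phi_B(k)=|B|^{-1}\sum_{j\in B}e^{ik\cdot j}$. Equations (14) and (15) yield

$$
\limsup_{L\to\infty}\langle S_B^2\rangle\le m^2+\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,|\phi_B(k)|^2
\left[\frac{T}{2J\omega(k)}+\sqrt{\frac{c_0}{8J\omega(k)}}\right]. \tag{16}
$$

This holds for $d\ge3$ at fixed $T$. It also holds for $d\ge2$ with $\beta=\tau L$, in which case the thermal term contributes $O(L^{-1}\ln L)$ before the limit and is absent from (16). By dominated convergence, the integral tends to zero as $B$ grows, uniformly in $T\le J$.

Suppose that $\Gamma_1<\Gamma_c$, and let $M$ be the constant of the Ising model at field $\Gamma_1$. We make three choices, in this order.

1. Choose $B$ so that the integral in (16) is at most $M^2/8$.
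2. Choose a space-time box $\mathcal Q$ in which the Ising model at field $\Gamma_1$ has $\langle\sigma_x\sigma_y\rangle\ge M^2/2$ for all $x,y\in B$ at time zero.
3. The number of blocks needed to cover $\mathcal Q$ is bounded uniformly in $\tau\ge1/J$. Choose $\eta$, and with it $\tau_0$ and $g_0$, so that $\mathcal Q$ is fully occupied with probability at least $1/2$ for large $L$ and $\beta$.

Given $n$, the expectation of $s_x(0)s_y(0)$ is nonnegative. By the Griffiths inequalities, it is at least $M^2/2$ when $\mathcal Q$ is fully occupied. Hence $\langle S_B^2\rangle\ge M^2/4$, and (16) gives $m^2\ge M^2/8$. This proves (c) for $d\ge2$ at $T=0$, and for $d\ge3$ at low temperature.

Finally, let $\Gamma_1$ be small. We now call a block mixed if the spin $s$ itself is not constant on it. Flips are estimated exactly as hops were. A reflected nonconstant spin pattern has $U\ge2^{-d}J|\Lambda|$, while $Z\ge\exp[-\beta|\Lambda|\min(0,\Delta-dJ)]$. Thus (10) is replaced by

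$$
\mathfrak z(\text{mixed})\le C\left[(\varepsilon\tau)^{2^{-d}}+e^{-2^{-d}J\tau}\right],
$$

which can again be made smaller than $\eta$. The sea now carries a constant spin.

For $d=1$ and $\beta=\tau L$, the concentration of $\bar n$ and (12) show that this spin is nonzero with probability tending to one. Then $|\bar s|\ge1-2\zeta$, and so $m\ge1-2\zeta$.

For $d=2$ at fixed low temperature, apply (11) and the construction of the sea to a single time layer of blocks, with $D=2$. By (13), the spin of the sea is zero with probability at most $2\zeta/(1-\zeta)+o(1)$. Equation (15) then gives

$$
m^2\ge\Big(1-\frac{2\zeta}{1-\zeta}\Big)(1-2\zeta)^2>\frac13 .
$$

This completes the proof of Theorem 2.

We have shown that induced order requires $\Gamma>g$, and that it occurs for weak tunneling as soon as $\Gamma/g>2$. For small $g$, its boundary lies within $O(g^2)$ of the curve $\Delta_0(\Gamma)$, for which the MFA gives only a lower bound. For $\Gamma>\Gamma_c$, the transition between two nonmagnetic phases noticed in [3] also persists when the occupations are no longer conserved.

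Two questions remain. For $1<\Gamma/g\le2$, we have not excluded induced order at all amplitudes and temperatures, although Theorem 1 confines it to $\Delta\le dJ+\Gamma-g$. In addition, our proof of order for the chain, and for the square lattice at positive temperature, requires small $\Gamma$.
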